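\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,array,enumitem,tikz,hyperref}
\setlist[enumerate,1]{leftmargin=.4in,label=(\roman*)}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{crl}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LH}{\mathrm{Energy}}
\newcommand{\Nm}{\mathrm{Norm}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Factorization of Pauli Hamiltonians and Frustration Graphs]
{Factorization of Pauli Hamiltonians, Free Fermions and the Complexity of Frustration Graphs}
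\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state energy of Pauli Hamiltonians whose frustration graph lies in a given class. By a theorem of Chapman, Elman and Mann, there is a free-fermion solution whenever the graph is connected, claw-free and has a simplicial clique. We show that the ground state energy problem for this class is nevertheless $\QMA$-complete, and that estimating its transition amplitudes is $\BQP$-complete. We then classify all classes defined by one forbidden induced subgraph $F$. When there are no multiplicative relations among the terms, the problem is in $\PP$ if $F$ is an induced subgraph of the four-vertex path, and is $\QMA$-complete otherwise, even with all couplings equal to one. For weighted Hamiltonians without relations, we also lower the maximum degree known to give $\QMA$-completeness from $26$ to $3$.
\end{abstract}

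\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background}
In 2019, Fendley found a spin chain which has a free-fermion spectrum although the Jordan--Wigner transformation does not make it quadratic \cite{Fen19}. Much of the subsequent work on such models is phrased in terms of graphs. Let
\begin{equation}\label{eq:H}
H=\sum_{v\in V}c_v h_v,\qquad c_v\in\mathbb{R}\setminus\{0\},
\end{equation}
where the $h_v$ are Pauli strings. The \emph{frustration graph} $G$ of $H$ has vertex set $V$, with $u$ adjacent to $v$ when $h_u$ and $h_v$ anticommute. Each of the following conditions guarantees a free-fermion solution for all values of the couplings.
\begin{enumerate}
\item $G$ is a line graph \cite{CF20}. Examples are the Ising chain and Kitaev's honeycomb model.
\item $G$ has no induced claw $K_{1,3}$ and no induced cycle of even length \cite{ECF21}. Fendley's chain is an example.
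\item $G$ is connected, has no induced claw, and has a \emph{simplicial clique}: a non-empty clique $K$ such that, for each $v\in K$, the neighbours of $v$ outside $K$ form a clique \cite{CEM23}.
\end{enumerate}
For connected graphs, (iii) includes both (i) and (ii). Under this condition Chapman, Elman and Mann prove that
\begin{equation}\label{eq:CEM}
H=\sum_{\mathcal J}\Big(\sum_{j=1}^{\alpha(G)}\varepsilon_{\mathcal J,j}\,
[\psi_{\mathcal J,j},\psi^\dagger_{\mathcal J,j}]\Big)\Pi_{\mathcal J}.
\end{equation}
Here $\alpha(G)$ is the independence number, the $\psi_{\mathcal J,j}$ are fermionic modes, and the $\Pi_{\mathcal J}$ project onto the joint eigenspaces of certain commuting operators, the \emph{generalized cycle symmetries}.

Formula \eqref{eq:CEM} leaves open how hard it is to find the sectors $\mathcal J$. In case (i) the symmetries are Pauli strings, and a sector is just a list of signs. In case (iii) they are sums of strings. If their joint eigenvalues always had a short and checkable classical description, one would expect the ground state energy problem to lie in $\NP$. The hardness results that we know for such models are classical: commuting terms already give the $\NP$-hard Ising problem, noncontextual Hamiltonians are $\NP$-complete \cite{KL20}, and the latter have recently been identified as free fermions in disguise \cite{PWRW26}. To our knowledge, it has not been decided whether class (iii) is any easier than the class of all quantum Hamiltonians, for which the problem is $\QMA$-complete \cite{KSV02}.

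This is an instance of a wider question: which restrictions on the frustration graph make the ground state energy easier to compute? When one restricts the two-qubit interactions instead, a classification is given in \cite{CM16}. Much less is known for graphs. Graphs with no induced four-vertex path $P_4$ can be simplified by merging twin vertices \cite{RE25}. Bipartite graphs are $\QMA$-complete as a consequence of \cite{BL08}, but the Hamiltonians used there have multiplicative relations among their terms, which the graph does not record. Hamiltonians with no such relations are called \emph{redundancy-free}, and their spectrum depends on the weighted graph alone. Hastings and Schmidhuber have recently shown that they are $\QMA$-complete on graphs of maximum degree at most $26$ \cite{HS26}.

\subsection{Main Results}
Our basic tool is the factorization given in Theorem \ref{thm:factor}. After adding auxiliary qubits, we write each term of an arbitrary Pauli Hamiltonian as a product $a_vb_v$, where the $a_v$ anticommute pairwise and so do the $b_v$. A suitable linear combination $D$ of these factors satisfies
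\[
D^2\approx\mu+\eta\,\wt H,
\]
where $\mu,\eta$ are scalars and $\wt H$ contains $H$ as a block. The frustration graph of $D$ is connected and is covered by two cliques, and so it satisfies (iii). It follows that the ground state energy problem for class (iii) is $\QMA$-complete, already when $\alpha(G)\le2$ and \eqref{eq:CEM} has at most two modes in each sector. This is Corollary \ref{cor:SCF}. Theorem \ref{thm:BQP} adds that estimating transition amplitudes for this class is $\BQP$-complete.

Theorem \ref{thm:dichotomy} answers the wider question for every class defined by a single forbidden induced subgraph $F$ with at least two vertices:
\medskip
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
{\bf Forbidden graph $F$} & {\bf Redundancy-free} & {\bf General}\\
\hline\hline
two non-adjacent vertices & in $\PP$ & in $\PP$\\
\hline
any other induced subgraph of $P_4$ & in $\PP$ & $\NP$-complete\\
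\hline
any other graph & $\QMA$-complete & $\QMA$-complete\\
\hline
\end{tabular}
\end{center}
\medskip
The first two rows follow from the known technique of merging twins. The new content is the last row, which holds even when all couplings are $1$. On the way, Theorem \ref{thm:hard} lowers the degree bound of \cite{HS26} from $26$ to $3$, whereas degree $2$ is in $\PP$. Corollaries \ref{cor:finite} and \ref{cor:entropy} treat finite lists of forbidden graphs and large hereditary classes. Our redundancy-free $\QMA$-hardness results start from the theorem of \cite{HS26}.

\subsection{Goals and Motivation}
We have two aims. One is to determine what a free-fermion solution of the form \eqref{eq:CEM} can deliver computationally. The other is to inform the search for further graphical criteria of solvability, by identifying classes of graphs on which no efficient solution can be expected.

\subsection{Summary of Notation}
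\mbox{}\medskip
\begin{center}
\begin{tabular}{|m{2.9cm}|m{6.8cm}|m{1.4cm}|}
\hline
{\bf Notation} & {\bf Description} & {\bf Section}\\
\hline\hline
$n$, $C$ & $n=|V|$, $C=\sum_v|c_v|$ & \ref{sec:norm}\\
\hline
$E_0(H)$ & smallest eigenvalue of $H$ & \ref{sec:norm}\\
\hline
$\nu(G,c)$ & norm of a redundancy-free Hamiltonian & \ref{sec:norm}\\
\hline
$\LH(\cG)$ & ground state energy problem on a class $\cG$ & \ref{sec:problems}\\
\hline
$\Nm(\cG)$ & its redundancy-free case & \ref{sec:problems}\\
\hline
$\Nm_1(\cG)$ & the same with all couplings $1$ & \ref{sec:problems}\\
\hline
$a_v$, $b_v$ & the two factors of a term & \ref{sec:factor}\\
\hline
$\wt H$, $D$ & Hamiltonians with terms $a_vb_v$ and $a_v,b_v$ & \ref{sec:factor}\\
\hline
$\cT_g$ & a class of graphs of degree at most $3$ & \ref{sec:hard}\\
\hline
\end{tabular}
\end{center}

\section{Frustration Graphs and Their Norms}\label{sec:graphs}
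This section sets up the computational problems and collects the elementary facts that we need. All graphs are finite and simple, and $\overline G$ is the complement of $G$. A graph is \emph{co-bipartite} if its vertices can be partitioned into two cliques, and \emph{split} if they can be partitioned into a clique and an independent set. The parts may be empty. A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$, and a class is \emph{hereditary} if it is closed under taking induced subgraphs.

\subsection{The Norm of a Weighted Graph}\label{sec:norm}
A \emph{Pauli string} is a tensor product of the matrices $1,X,Y,Z$, multiplied by a sign. In \eqref{eq:H} we assume that the $h_v$ are not scalars and are distinct up to sign. We write $n=|V|$ and $C=\sum_v|c_v|$, and we identify $V$ with $\{1,\dots,n\}$. The smallest eigenvalue of $H$ is $E_0(H)$, the operator norm is $\|\cdot\|$, and $\tr$ is the trace normalized by $\tr 1=1$.

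\begin{defn}
The family $(h_v)$, or the Hamiltonian $H$, is \emph{redundancy-free} if no product of a non-empty subset of the $h_v$ is a scalar.
\end{defn}

\noindent Every graph is the frustration graph of such a family, for instance
\begin{equation}\label{eq:realize}
h_v=X_v\prod_{u<v,\ u\sim v}Z_u,
\end{equation}
where $u\sim v$ denotes adjacency.

\begin{lemma}\label{lem:norm}
The set of eigenvalues of a redundancy-free Hamiltonian depends only on $G$ and the numbers $|c_v|$, and it is symmetric about $0$. Hence
\[
\nu(G,c):=\|H\|=-E_0(H)
\]
is well defined and is the largest eigenvalue of $H$. It is a non-decreasing function of each $|c_v|$.
\end{lemma}
\begin{proof}
If some vertex occurs an odd number of times in a word $h_{v_1}\cdots h_{v_j}$, then the word is a multiple of a non-scalar Pauli string and has trace $0$. Otherwise the word equals $\pm1$, with a sign determined by $G$. Thus each moment $\tr H^j$ is a polynomial in the $c_v^2$ that depends only on $G$. The moments determine the set of eigenvalues. Replacing $c$ by $-c$ gives the symmetry. Finally, $\|H\|$ is an even convex function of each $c_v\in\mathbb R$.
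\end{proof}

\subsection{The Computational Problems}\label{sec:problems}
\begin{defn}
Let $\cG$ be a class of graphs. All integers below are written in unary.
\begin{enumerate}
\item $\LH(\cG)$: given a Hamiltonian \eqref{eq:H} with integer couplings and frustration graph in $\cG$, and an integer $E$, decide whether $E_0(H)\le E$ (yes) or $E_0(H)\ge E+1$ (no).
\item $\Nm(\cG)$: given $G\in\cG$, positive integer weights $c$ and an integer $E$, decide whether $\nu(G,c)\ge E+1$ (yes) or $\nu(G,c)\le E$ (no).
\item $\Nm_1(\cG)$: the case of $\Nm(\cG)$ in which every $c_v=1$.
\end{enumerate}
In each problem we are promised that one of the two alternatives holds.
\end{defn}

By \eqref{eq:realize} and Lemma \ref{lem:norm}, $\Nm(\cG)$ is the redundancy-free case of $\LH(\cG)$. We do not bound the number of qubits on which a string acts. All three problems are in $\QMA$ by the usual argument \cite{KSV02}, in which the verifier picks $v$ with probability $|c_v|/C$ and measures $h_v$ on the witness.

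The familiar formulation, with polynomially bounded real couplings and an inverse polynomial gap between the thresholds, reduces to ours. One multiplies by a large polynomially bounded integer, rounds the couplings, and drops any that become zero. Rounding changes the Hamiltonian by at most $n$ in norm. In the reductions below it is therefore enough to produce polynomially bounded integer weights and an inverse polynomial gap.

We use two known hardness results, which we state in this normalization.

\begin{prop}[Biamonte, Love \cite{BL08}]\label{prop:BL}
The ground state energy problem is $\QMA$-complete for Hamiltonians whose terms are of the forms $X_i$, $Z_i$, $X_iX_j$ and $Z_iZ_j$. In particular, $\LH(\cG)$ is $\QMA$-complete for the class of bipartite graphs.
\end{prop}

\begin{prop}[{Hastings, Schmidhuber \cite[Theorem 4]{HS26}}]\label{prop:HS}
$\Nm(\cG)$ is $\QMA$-complete for the class of graphs of maximum degree at most $26$.
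\end{prop}

\subsection{Twins}
Distinct vertices $u,v$ are \emph{twins} if every other vertex is adjacent to both of them or to neither. The following reductions are known; see \cite{CF20,RE25}.

\begin{lemma}\label{lem:twins}
Let $u,v$ be twins in the frustration graph of $H$. Let $H[x]$ be obtained from $H$ by deleting the term $v$ and replacing $c_u$ by $x$.
\begin{enumerate}
\item If $u\sim v$, then a unitary of the form $\exp(\theta h_uh_v)$ conjugates $H$ to $H[(c_u^2+c_v^2)^{1/2}]$.
\item If $u\not\sim v$, then $h_uh_v$ is a Pauli string commuting with every term. On its eigenspace with eigenvalue $s=\pm1$, we have $H=H[c_u+sc_v]$.
\item For positive weights, $\nu(G,c)$ is unchanged when $v$ is deleted and $c_u$ is replaced by $(c_u^2+c_v^2)^{1/2}$ in case (i), or by $c_u+c_v$ in case (ii).
\end{enumerate}
\end{lemma}
\begin{proof}
The product $h_uh_v$ commutes with every $h_w$ for $w\neq u,v$. If $u\sim v$, it is anti-Hermitian, and conjugation by $\exp(\theta h_uh_v)$ rotates the real plane spanned by $h_u,h_v$ through an angle $\pm2\theta$. If $u\not\sim v$, it also commutes with $h_u$ and $h_v$, and $h_v=sh_u$ on its eigenspace. This gives (i), (ii) and the first case of (iii). For the second case, take a redundancy-free family for $G-v$ and put $h_v=h_u\ot Z$, using a new qubit. Then $H=H[c_u+c_v]\oplus H[c_u-c_v]$, and the first summand has the larger norm by Lemma \ref{lem:norm}.
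\end{proof}

\section{Factorization and Splitting of Pauli Terms}\label{sec:fs}
We now give two ways of replacing every term of a Hamiltonian by a pair of factors. The first produces graphs with large cliques, and the second produces graphs of small degree.

\subsection{Factorization}\label{sec:factor}
Let $H$ be any Hamiltonian \eqref{eq:H} with $n\ge2$. Let $\Gamma$ be either $G$ or $\overline G$, and let $\ell:V\to\{1,\dots,k\}$ be a proper colouring of $\Gamma$. We write
\[
u\to v\quad\text{if $uv$ is an edge of $\Gamma$ and }\ell(u)>\ell(v).
\]
Add two registers of $n$ qubits each. Denote the Pauli matrices on the first by $X_v,Z_v$ and those on the second by $X'_v,Z'_v$. The strings
\[
\gamma_v=Z'_1\cdots Z'_{v-1}X'_v
\]
anticommute pairwise. Define
\begin{equation}\label{eq:ab}
\wt h_v=h_vZ_v,\qquad a_v=\gamma_v\prod_{w:\,v\to w}X_w,\qquad b_v=a_v\wt h_v.
\end{equation}
Since $a_v$ commutes with $\wt h_v$, the operator $b_v$ is a Pauli string and $\wt h_v=a_vb_v$. The Hamiltonian
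\[
\wt H=\sum_v c_v\wt h_v
\]
is redundancy-free with frustration graph $G$. It acts as $H$ when the first register is in the state $|0\cdots0\rangle$.

\begin{prop}\label{prop:graph}
The $2n$ strings $a_v,b_v$ are redundancy-free, and they have the following properties.
\begin{enumerate}
\item The $a_v$ anticommute pairwise.
\item $a_u$ commutes with $b_v$ if and only if $u=v$ or $u\to v$.
\item If $\Gamma=G$, then the $b_v$ anticommute pairwise, and the frustration graph of the $2n$ strings is connected and co-bipartite.
\item If $\Gamma=\overline G$, then the $b_v$ commute, and this graph is split.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that the product of a subset of the strings is a scalar. The only one of the strings that anticommutes with $X_v$ is $b_v$, so the subset contains no $b_v$. Among the $a_u$, only $a_v$ anticommutes with $Z'_v$. Thus the subset is empty.

Statement (i) is clear. Next, $a_u$ anticommutes with $\wt h_v$ exactly when $u\to v$, and combining this with (i) gives (ii). For $u\ne v$ we obtain
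\[
b_ub_v=(-1)^{1+[u\to v]+[v\to u]+[u\sim v]}\,b_vb_u,
\]
where $\sim$ refers to $G$ and a bracket is $1$ if its condition holds and $0$ otherwise. As $\ell$ is proper, $[u\to v]+[v\to u]$ is $1$ on the edges of $\Gamma$ and $0$ on all other pairs. The exponent is therefore always odd for $\Gamma=G$, and always even for $\Gamma=\overline G$. Finally, $1\to2$ and $2\to1$ cannot both hold, so by (ii) there is an edge between the two cliques in case (iii).
\end{proof}

The commuting pairs in (ii) are of two kinds. Those with $u=v$ reproduce the terms of $\wt H$. Those with $u\to v$ are unwanted, and we suppress them by giving each colour its own scale.

\begin{thrm}\label{thm:factor}
For an integer $M\ge1$, put
\begin{equation}\label{eq:D}
D=\sum_{v\in V}\Big(M^{2k+1-\ell(v)}\,a_v+M^{\ell(v)}c_v\,b_v\Big),
\end{equation}
and let $\mu=\sum_vM^{4k+2-2\ell(v)}$ and $\eta=2M^{2k+1}$. Then
\begin{equation}\label{eq:factor}
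\Big\|\frac{D^2-\mu}{\eta}-\wt H\Big\|\le\epsilon,\qquad\text{where}\quad
\epsilon=\frac{C(n+C)}{M}.
\end{equation}
In particular, $\big|(\|D\|^2-\mu)/\eta-\nu(G,c)\big|\le\epsilon$.
\end{thrm}
\begin{proof}
Write $D=A+B$, where $A$ contains the $a_v$ and $B$ the $b_v$. Proposition \ref{prop:graph}(i) gives $A^2=\mu$. Only commuting pairs contribute to $AB+BA$, so Proposition \ref{prop:graph}(ii) gives
\[
AB+BA=\eta\Big(\wt H+\sum_{u\to v}M^{\ell(v)-\ell(u)}c_v\,a_ub_v\Big).
\]
Every exponent in the last sum is at most $-1$, and so that sum has norm at most $nC/M$. Also $\|B\|\le M^kC$, whence $\|B^2\|/\eta\le C^2/(2M)$. This proves \eqref{eq:factor}. The last statement follows by comparing the largest eigenvalues of the two operators in \eqref{eq:factor}.
\end{proof}

Note that for fixed $k$ the couplings of $D$ are bounded by a polynomial in $M$ and $C$.

\begin{rmk}\label{rmk:simple}
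There is a simpler version when $G$ is bipartite, with parts $V_1,V_2$, and we allow relations among the new terms. Put
\[
D_0=\sum_v\gamma_v\,(M+c_vh_v).
\]
The strings $\gamma_vh_v$ for $v\in V_1$ and $\gamma_v$ for $v\in V_2$ anticommute pairwise, and so do the remaining strings. The frustration graph is thus co-bipartite, and it is connected because the $\gamma_v$ form a clique and each $\gamma_vh_v$ has a neighbour in it. Expanding the square gives
\[
D_0^2=nM^2+2MH+\Big(\sum_vc_v\gamma_vh_v\Big)^2,
\]
in which the last term has norm at most $C^2$. The use of anticommuting matrices to take a square root goes back to Dirac. Square roots of Hamiltonians built with an auxiliary register also appear in spectral gap amplification \cite{SB13}.
\end{rmk}

\subsection{Splitting}\label{sec:split}
Let $(G,c)$ be a graph with positive weights. At each vertex $v$, divide the incident edges into two parts, which may be empty. Form a graph $G'$ by replacing each $v$ by a path $x_v,z_v,y_v$, attaching the edges of the first part to $x_v$ and those of the second part to $y_v$:
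\begin{center}
\begin{tikzpicture}[scale=0.8]
\draw (-1,0.5)--(0,0)--(-1,-0.5) (0,0)--(1,0);
\fill (0,0) circle (2.5pt) node[below=2pt] {$v$};
\draw[->] (1.8,0)--(2.8,0);
\draw (3.6,0.5)--(4.6,0)--(3.6,-0.5) (4.6,0)--(8,0);
\fill (4.6,0) circle (2.5pt) node[below=2pt] {$x_v$};
\fill (5.8,0) circle (2.5pt) node[below=2pt] {$z_v$};
\fill (7,0) circle (2.5pt) node[below=2pt] {$y_v$};
\end{tikzpicture}
\end{center}
For an integer $L$, let $c'$ assign the weights $L$, $L^2$ and $Lc_v$ to $x_v$, $z_v$ and $y_v$ respectively.

\begin{prop}\label{prop:split}
If $L\ge n+C$, then
\[
\Big|\,\nu(G',c')-nL^2-\frac12\sum_v(1+c_v^2)-\nu(G,c)\Big|\le\frac{(n+C)^3}{L}.
\]
\end{prop}

\noindent This is a form of the subdivision gadget of Oliveira and Terhal \cite{OT08}, in which we divide the neighbours of a term rather than the qubits on which it acts. A direct proof is in Appendix \ref{app:split}.

\section{Ground State Energies and Transition Amplitudes}\label{sec:results}
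We turn to the consequences of Section \ref{sec:fs}. Three families of hard graphs are obtained first, and the classification follows from them.

\subsection{Three Hard Classes}\label{sec:hard}
For an integer $g\ge3$, let $\cT_g$ be the class of graphs of maximum degree at most $3$ in which every cycle has length greater than $g$, and any two vertices of degree $3$ are at distance greater than $g$.

\begin{thrm}\label{thm:hard}
$\Nm(\cG)$ is $\QMA$-complete when $\cG$ is any of the following:
\begin{enumerate}
\item the class of connected co-bipartite graphs;
\item the class of split graphs;
\item the class $\cT_g$, for any fixed $g\ge3$.
\end{enumerate}
Moreover, $\Nm_1(\cG)$ is $\QMA$-complete for the classes (i) and (ii), and for the class of triangle-free graphs.
\end{thrm}
\begin{proof}
Only hardness needs to be shown. In an instance $(G,c,E)$ we may assume that $n\ge2$ and $0\le E\le C$, since other instances are trivial.

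(i) Take an instance from Proposition \ref{prop:HS}. Greedy colouring gives a proper colouring of $\Gamma=G$ with $k=27$. Apply Theorem \ref{thm:factor} with $M=4C(n+C)$, so that $\epsilon=1/4$. By Proposition \ref{prop:graph}, $D$ is redundancy-free and its frustration graph is connected and co-bipartite. Its couplings are polynomially bounded positive integers. We have
\[
\|D\|^2\ge\mu+\eta\big(E+\tfrac34\big)\ \text{ for a yes instance},\qquad
\|D\|^2\le\mu+\eta\big(E+\tfrac14\big)\ \text{ for a no instance}.
\]
The square roots of these bounds differ by at least $\eta/\big(4\sqrt{\mu+\eta(C+1)}\big)$, which is at least an inverse polynomial.

(ii) Take an instance from (i). Now $\Gamma=\overline G$ is bipartite, so we can find a proper colouring with $k=2$. The same argument applies, and the resulting graph is split by Proposition \ref{prop:graph}(iv).

(iii) With $L=4(n+C)^3$, the error in Proposition \ref{prop:split} is at most $1/4$. Splitting is therefore a polynomial-time reduction, and so is any fixed number of successive splittings. We always choose two parts whose sizes differ by at most one. One splitting then replaces a bound $\Delta\ge3$ on the degree by $\lceil\Delta/2\rceil+1$. Starting from Proposition \ref{prop:HS}, five splittings give the bounds $14,8,5,4,3$.

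Once the degree is at most $3$, a further splitting replaces each vertex of degree at most $2$ by a path on three vertices. At each vertex of degree $3$, it inserts two vertices of degree $2$ into one of the three incident edges, and we are free to choose which. Perform $3g$ further splittings, choosing the three directions at each vertex of degree $3$ in turn. Each path leaving such a vertex then begins with at least $2g$ vertices of degree $2$. A cycle with no vertex of degree $3$ triples in length at every step. Thus the final graph is in $\cT_g$.

It remains to remove the weights. By Lemma \ref{lem:twins}(iii), a vertex of integer weight $m$ can be replaced by $m^2$ pairwise adjacent twins of weight $1$, or by $m$ pairwise non-adjacent twins of weight $1$, without changing $\nu$. In a co-bipartite graph we use adjacent twins everywhere. In a split graph we use adjacent twins in the clique and non-adjacent twins in the independent set. In a graph of $\cT_3$ we use non-adjacent twins everywhere. The results have polynomial size, and are respectively connected co-bipartite, split, and triangle-free.
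\end{proof}

\begin{crl}\label{cor:SCF}
Let $\cG$ be the class of connected claw-free graphs with a simplicial clique. Then $\LH(\cG)$, $\Nm(\cG)$ and $\Nm_1(\cG)$ are $\QMA$-complete, even for graphs with $\alpha(G)\le2$.
\end{crl}
\begin{proof}
A co-bipartite graph has no three pairwise non-adjacent vertices, so it is claw-free. Either of its two cliques is simplicial if it is non-empty, since the vertices outside it form a clique. Now apply Theorem \ref{thm:hard}.
\end{proof}

\begin{rmk}
The statement about $\LH(\cG)$ does not need Proposition \ref{prop:HS}. Apply Remark \ref{rmk:simple} to $-H$, with $H$ as in Proposition \ref{prop:BL} and $M=2C^2$. The operator $D_0$ anticommutes with $\prod_vZ'_v$, so $E_0(D_0)=-\|D_0\|$. Hence $(nM^2-E_0(D_0)^2)/(2M)$ is within $1/4$ of $E_0(H)$.
\end{rmk}

\begin{rmk}\label{rmk:degtwo}
The degree bound in Theorem \ref{thm:hard}(iii) is optimal unless $\PP=\QMA$. A graph of maximum degree at most $2$ is a disjoint union of paths and cycles, and $\nu$ is additive over components. Each component is realized by the bilinears $i\gamma_j\gamma_{j+1}$. For a cycle the indices are taken cyclically, and one term is multiplied by $Z$ on a new qubit to remove the single relation. The norm of a component is thus found by diagonalizing at most two quadratic Majorana Hamiltonians.
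\end{rmk}

\subsection{Forbidden Induced Subgraphs}
We first record the upper bounds. Noncontextual Hamiltonians have $P_4$-free frustration graphs, so the second statement below contains the $\NP$ upper bound of \cite{KL20}.

\begin{prop}\label{prop:cograph}
If $\cG$ is the class of $P_4$-free graphs, then $\Nm(\cG)$ is in $\PP$ and $\LH(\cG)$ is in $\NP$.
\end{prop}
\begin{proof}
Every $P_4$-free graph with at least two vertices has a pair of twins \cite{CLS81}, and deleting a vertex leaves a $P_4$-free graph. So $n-1$ applications of Lemma \ref{lem:twins}(iii) leave a single vertex, whose weight is $\nu(G,c)$. Both merging rules are $1$-Lipschitz in each argument, and each intermediate weight is used once. Rounding errors therefore accumulate at most additively, which proves the first statement.

For the second, carry out the same sequence of mergers on $H$, keeping a vertex even if its coupling becomes zero. We maintain a list of commuting Pauli strings, initially empty, which commute with all the remaining terms. We consider the current Hamiltonian on the joint $+1$ eigenspace of the list. For adjacent twins, the unitary of Lemma \ref{lem:twins}(i) preserves this space, so the merger preserves the spectrum. For non-adjacent twins, the space is the direct sum of two subspaces labelled by the sign $s$ of Lemma \ref{lem:twins}(ii). We choose $s$ and add $sh_uh_v$ to the list. When a single term $xh$ remains, we choose a last sign $s$, add $sh$ to the list, and output $sx$.

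The eigenvalues of $H$ are exactly the outputs of those sequences of signs for which the final joint eigenspace is non-zero. This happens if and only if no product of strings in the list equals $-1$, which can be tested by linear algebra over $\mathbb F_2$. The sequence of signs is therefore a witness that can be checked in polynomial time.
\end{proof}

\begin{thrm}\label{thm:dichotomy}
Let $F$ be a graph with at least two vertices, and let $\cG$ be the class of $F$-free graphs.
\begin{enumerate}
\item If $F$ is an induced subgraph of $P_4$, then $\Nm(\cG)$ is in $\PP$. The problem $\LH(\cG)$ is $\NP$-complete if $F$ has an edge, and is in $\PP$ if it has none.
\item For every other $F$, the problems $\Nm_1(\cG)$, $\Nm(\cG)$ and $\LH(\cG)$ are all $\QMA$-complete.
\end{enumerate}
\end{thrm}
\begin{proof}
(i) Every graph in $\cG$ is $P_4$-free, so Proposition \ref{prop:cograph} applies. If $F$ has an edge, then $\cG$ contains all edgeless graphs. The Hamiltonians $\sum Z_iZ_j$, summed over the edges of an arbitrary graph, then encode the $\NP$-complete maximum cut problem. If $F$ has no edge, it consists of two vertices and every graph in $\cG$ is complete. In that case $H^2=\sum_vc_v^2$ and $\tr H=0$, so $E_0(H)=-(\sum_vc_v^2)^{1/2}$.

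(ii) The classes of co-bipartite, split and triangle-free graphs are hereditary. If $F$ lies outside one of them, then that class is contained in $\cG$, and Theorem \ref{thm:hard} applies. So it suffices to show that a graph $F$ lying in all three is an induced subgraph of $P_4$.

Such an $F$ is covered by two cliques of size at most $2$. If it has at most three vertices, then it is neither a triangle nor three isolated vertices, and all other graphs of this size are induced subgraphs of $P_4$. If it has four vertices, then it contains two disjoint edges. Since there is no triangle, the edges between these two form a matching. According as this matching has size $0$, $1$ or $2$, the graph $F$ is a pair of disjoint edges, the path $P_4$, or the four-cycle. Only $P_4$ is split.
\end{proof}

Theorem \ref{thm:hard} also applies to classes with more forbidden graphs. The third condition in the next statement is familiar from Alekseev's work on the independent set problem \cite{Ale03}.

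\begin{crl}\label{cor:finite}
Let $\cF$ be a finite set of graphs, and let $\cG$ consist of the graphs that are $F$-free for all $F\in\cF$. Then $\Nm(\cG)$ is $\QMA$-complete unless $\cF$ contains a co-bipartite graph, a split graph, and a forest whose components each have at most three leaves. These three members need not be distinct.
\end{crl}
\begin{proof}
If the first or the second is missing, then $\cG$ contains all co-bipartite graphs or all split graphs. Suppose that the third is missing, and let $g\ge3$ bound the number of vertices of the members of $\cF$. In a graph of $\cT_g$, an induced subgraph on at most $g$ vertices is a forest of maximum degree at most $3$, with at most one vertex of degree $3$ in each component. Each of its components has at most three leaves. Hence $\cT_g\subseteq\cG$.
\end{proof}

\begin{crl}\label{cor:entropy}
Let $\cG$ be a hereditary class, and let $g_n$ be the number of its graphs with vertex set $\{1,\dots,n\}$. If $\limsup n^{-2}\log g_n>0$, then $\LH(\cG)$ is $\QMA$-complete.
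\end{crl}
\begin{proof}
By the theorem of Alekseev and Bollob\'as--Thomason \cite{Ale93,BT97}, such a class contains all bipartite graphs, all co-bipartite graphs, or all split graphs. Use Proposition \ref{prop:BL} in the first case and Theorem \ref{thm:hard} in the other two.
\end{proof}

\subsection{Transition Amplitudes}
For a Hamiltonian that is quadratic in Jordan--Wigner fermions, transition probabilities between computational basis states can be computed classically in polynomial time \cite{TD02}. The estimate \eqref{eq:factor} controls the whole spectrum, and so it allows us to show that this property does not extend to \eqref{eq:CEM}, unless quantum computers can be efficiently simulated classically.

\begin{thrm}\label{thm:BQP}
The following promise problem is $\BQP$-complete. We are given a redundancy-free Pauli Hamiltonian $D$ with a connected co-bipartite frustration graph and integer couplings in unary, a rational $t\ge0$ with $\lceil t\rceil$ in unary, and computational basis states $|x\rangle,|y\rangle$. We must decide whether $|\langle y|e^{-itD}|x\rangle|$ is at least $2/3$ or at most $1/3$.
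\end{thrm}

\noindent The proof applies Theorem \ref{thm:factor} to a clock Hamiltonian. It is deferred to Appendix \ref{app:BQP}.

\section{Discussion}\label{sec:discussion}
Corollary \ref{cor:SCF} and Theorem \ref{thm:BQP} show that the free-fermion class of \cite{CEM23} has the full complexity of general quantum Hamiltonians. This is consistent with \eqref{eq:CEM}. For the Hamiltonians that we construct, each sector has at most two modes and hence at most four energy levels. All the difficulty lies in determining the sectors. In particular, unless $\NP=\QMA$, they cannot be given short classical labels from which their existence and their energies can be checked efficiently.

Our results also bear on criterion (ii) of Section \ref{sec:intro}. Co-bipartite graphs are claw-free, and split graphs have no induced cycle of length four or more. Thus each of the two hypotheses of \cite{ECF21}, taken alone, defines a $\QMA$-complete class. More generally, by Corollary \ref{cor:entropy}, any hereditary criterion that places the ground state energy in $\NP$ can admit only $2^{o(n^2)}$ graphs on $n$ vertices, again unless $\NP=\QMA$.

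The co-bipartite and split instances have large cliques, and their terms are not geometrically local. Our arguments do not decide the complexity of claw-free graphs of bounded degree. They also leave open the problem $\Nm(\cG)$ for bipartite graphs. There one can realize one part by products of $Z$'s and the other by products of $X$'s, so that $-H$ is stoquastic and a smaller complexity class is to be expected. Both cases are natural next steps towards extending Theorem \ref{thm:dichotomy} to all hereditary classes.

\appendix
\section{Proofs from Sections \ref{sec:fs} and \ref{sec:results}}
\subsection{Proof of Proposition \ref{prop:split}}\label{app:split}
Take a redundancy-free family for $G'$, and denote its strings by the names of the vertices. The $z_v$ commute with each other. The strings $x_v$ and $y_v$ commute with each other, anticommute with $z_v$, and commute with $z_u$ for $u\ne v$. Put
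\[
N=\sum_v(1-z_v),\qquad \Pi=\prod_v\frac{1+z_v}{2},\qquad
w_v=x_v+c_vy_v,\qquad W=\sum_vw_v,
\]
and let $\omega=n+C$, so that $\|W\|\le\omega$. By Lemma \ref{lem:norm}, the number $\lambda=\nu(G',c')-nL^2$ is the largest eigenvalue of $LW-L^2N$.

The operator $w_v$ maps the range of $\Pi$ into the joint eigenspace on which $z_v=-1$ and all other $z_u=1$. These spaces are mutually orthogonal. Therefore
\[
NW\Pi=2W\Pi,\qquad
\Pi W^2\Pi=\sum_vw_v^2\,\Pi=\Big(\sum_v(1+c_v^2)+2K\Big)\Pi,
\]
where $K=\sum_vc_vx_vy_v$. Since $W$ anticommutes with $\prod_vz_v$, we also have $\Pi W\Pi=\Pi W^3\Pi=0$.

The strings $x_vy_v$ commute with all the $z_u$ and are redundancy-free. There is exactly one edge between $\{x_u,y_u\}$ and $\{x_v,y_v\}$ if $u\sim v$, and none otherwise, so their frustration graph is $G$. A non-empty product of distinct $z_u$, multiplied by any word in the $x_v,y_v$, has trace zero. Thus $\tr(\Pi K^j)=2^{-n}\tr K^j$ for all $j\ge0$, and $K$ has the same set of eigenvalues on the range of $\Pi$ as on the whole space. It follows that
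\[
m:=\|W\Pi\|^2=\sum_v(1+c_v^2)+2\nu(G,c).
\]
We have $m\le\omega^2$, and we must show that $|\lambda-m/2|\le\omega^3/L$.

For the upper bound, let $\psi$ be a unit vector and put $s=\|(1-\Pi)\psi\|$. Using $N\ge2(1-\Pi)$, $\Pi W\Pi=0$ and $L\ge\omega$, we find
\[
\langle\psi,(LW-L^2N)\psi\rangle\le2L\sqrt m\,s-(2L^2-L\omega)s^2
\le\frac{mL}{2L-\omega}\le\frac m2+\frac{\omega^3}{2L}.
\]
For the lower bound, choose a unit vector $\psi_0$ in the range of $\Pi$ with $\|W\psi_0\|^2=m$, and put $\psi=\psi_0+W\psi_0/(2L)$. The identities above give
\[
\langle\psi,LW\psi\rangle=m,\qquad
\langle\psi,L^2N\psi\rangle=\frac m2,\qquad
\|\psi\|^2=1+\frac{m}{4L^2}.
\]
Hence $\lambda\ge m/2-m^2/(8L^2)\ge m/2-\omega^3/(8L)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:BQP}}\label{app:BQP}
The problem is in $\BQP$, because a product formula approximates $e^{-itD}$ by polynomially many exponentials of Pauli strings, and the transition probability can then be estimated by sampling.

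For hardness, take a circuit over a fixed finite gate set which, on the input $|0\cdots0\rangle$, accepts with probability $p\ge0.9$ or $p\le0.1$. Run the circuit, copy its output bit to a new qubit, run the inverse circuit, and flip the new qubit. The resulting circuit $U$ satisfies $\langle0|U|0\rangle=p$. As in \cite{OT08}, after each gate we swap the qubits on which it acted with new qubits in the state $|0\rangle$, and continue the computation on those. This preserves $\langle0|U|0\rangle$, and now each qubit meets at most three gates. After padding with identities, we have $U=U_T\cdots U_1$ with $T$ divisible by $4$.

We use Feynman's clock \cite{Fey86} with the couplings of Peres \cite{Per85}. Add qubits labelled $0,\dots,T$, let $\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$, and put
\[
H_0=\frac12\sum_{j=1}^T\sqrt{j(T+1-j)}\,
\big(\sigma^+_j\sigma^-_{j-1}\ot U_j+\sigma^-_j\sigma^+_{j-1}\ot U_j^\dagger\big).
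\]
Let $e_j$ be the clock state with a single $1$, in position $j$. On the span of the orthonormal vectors $\phi_j=e_j\ot U_j\cdots U_1|0\rangle$, the operator $H_0$ acts as the $x$-component of a spin $T/2$. Hence $e^{\pm i\pi H_0}\phi_0=(\pm i)^T\phi_T=\phi_T$. With $|x_0\rangle=e_0\ot|0\rangle$ and $|y_0\rangle=e_T\ot|0\rangle$, this gives
\begin{equation}\label{eq:clock}
\langle y_0|\cos(\pi H_0)|x_0\rangle=p.
\end{equation}

The Pauli expansion of $H_0$ has $O(T)$ terms. Each acts on a bounded number of qubits, and each qubit meets a bounded number of them. So the frustration graph has bounded degree, and it can be coloured greedily with a fixed number $k$ of colours. Round the couplings of $QH_0$, for a suitable integer $Q=O(T)$, to obtain a Hamiltonian $H$ with integer couplings and $\|H/Q-H_0\|\le1/100$. Apply Theorem \ref{thm:factor} to $H$ with $\Gamma=G$ and with $M$ a multiple of $2Q$. We obtain a Hamiltonian $D$ of the required kind, with
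\[
D^2=\mu+\eta H',\qquad\|H'-\wt H\|\le\epsilon,\qquad\|H'\|\le C+\epsilon.
\]

Put $t=2\pi\sqrt\mu/(Q\eta)$. The ratio $\mu/\eta=\frac M2\sum_vM^{2k-2\ell(v)}$ is a multiple of $Q$ and is at least $M/2$. In particular $t\sqrt\mu\in2\pi\mathbb Z$. For $r\ge-1$ we have
\[
0\le1+\frac r2-\sqrt{1+r}=\frac12\big(\sqrt{1+r}-1\big)^2\le\frac{r^2}{2}.
\]
Applying this to the eigenvalues of $\eta H'/\mu$ gives
\[
\Big\|\,t|D|-t\sqrt\mu-\frac{\pi H'}{Q}\Big\|\le\frac{\pi\eta\|H'\|^2}{Q\mu}
\le\frac{2\pi(C+\epsilon)^2}{M}.
\]
For Hermitian operators $A,B$ one has $\|e^{iA}-e^{iB}\|\le\|A-B\|$, and hence the same bound for the cosines. As $\cos(tD)=\cos(t|D|)$, we conclude that
\begin{equation}\label{eq:cos}
\big\|\cos(tD)-\cos(\pi\wt H/Q)\big\|\le\pi\epsilon+\frac{2\pi(C+\epsilon)^2}{M}.
\end{equation}
A polynomially bounded choice of $M$ makes this at most $1/100$. Then $t$ and the couplings of $D$ are polynomially bounded as well.

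Let $|x\rangle,|y\rangle$ be $|x_0\rangle,|y_0\rangle$ with both auxiliary registers in the state $|0\cdots0\rangle$. The string $\prod_vZ'_v$ fixes these two states and anticommutes with $D$, so $\langle y|\sin(tD)|x\rangle=0$. On the subspace where the registers are zero, $\wt H$ acts as $H$. Equations \eqref{eq:clock} and \eqref{eq:cos} therefore give
\[
\big|\langle y|e^{-itD}|x\rangle-p\big|\le\frac{1+\pi}{100}.
\]
Replacing $t$ by a sufficiently accurate rational approximation adds an error of at most $1/100$. The total error is less than $0.1$, which completes the reduction. \hfill$\Box$

\end{document}
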